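\documentclass[leqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\alg}{\mathbb{A}}
\newcommand{\fie}{\mathbb{K}}
\newcommand{\rea}{\mathbb{R}}
\newcommand{\mlt}{\star}
\newcommand{\Hd}{\mathsf{H}}
\newcommand{\Bd}{\mathsf{B}}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
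\newcommand{\Om}{\Omega}
\newcommand{\pr}{\partial}
\newcommand{\la}{\lambda}

\begin{document}
\title[Left-symmetric algebras and domains with smooth boundary]{Left-symmetric algebras, improper affine spheres, and homogeneous domains with smooth boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fox proved that the characteristic polynomial $P$ of a triangularizable $n$-dimensional left-symmetric algebra with nondegenerate trace form and codimension one derived algebra solves $\det\hess e^{P}=\kappa e^{nP}$, and that its level sets are homogeneous improper affine spheres. Here necessary and sufficient conditions for the equation, and for the level sets to be improper affine spheres, are found for arbitrary left-symmetric algebras. The equation alone is shown to force solvability and translational homogeneity. The theorem is then extended to transitive actions with isotropy: every affinely homogeneous domain with $C^{1}$ boundary is the epigraph of a polynomial, and its boundary is an improper affine sphere if it is nondegenerate at one point. All homogeneous domains in $\rea^{n}$ bounded by improper affine spheres come from left-symmetric algebras if and only if $n\leq 5$.
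\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Fix a basis of an $n$-dimensional vector space, and write $\Hd(F)$ for the determinant of the Hessian of a function $F$ in this basis. A connected nondegenerate hypersurface in $\rea^{n}$, $n\geq 2$, is an \textit{improper affine sphere} when all its affine normal lines have the same direction. This paper concerns the homogeneous improper affine spheres obtained from polynomial solutions $P$ of the Monge-Amp\`ere equation
\begin{align}\label{ma}
\Hd(e^{P})=\kappa e^{nP},\qquad \kappa\ \text{a nonzero constant}.
\end{align}
Written as $\det(\hess P+dP\otimes dP)=\kappa$, the equation makes sense over any field.

A \textit{left-symmetric algebra} (LSA) is a vector space $\alg$, here of finite positive dimension, with a bilinear product for which $(a\mlt b)\mlt c-a\mlt(b\mlt c)$ is symmetric in $a$ and $b$. The commutator makes $\alg$ a Lie algebra. Write $L(a)b=a\mlt b=R(b)a$. The \textit{characteristic polynomial} of $\alg$ is $P(x)=\det(I+R(x))$, and its \textit{trace form} is the symmetric form $\tau(a,b)=\tr R(a\mlt b)$. If $\tau$ is nondegenerate, the \textit{right principal idempotent} $r$ is defined by $\tau(r,\cdot)=\tr R$. The LSA is \textit{triangularizable} if the operators $L(a)$ are simultaneously triangularizable.

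The main theorem of D.~J.~F. Fox's \cite{Fox} assumes that $\alg$ is triangularizable, that $\tau$ is nondegenerate, and that $[\alg,\alg]$ has codimension one. It concludes that $P$ solves \eqref{ma} and that the level sets of $P$ are improper affine spheres, homogeneous under a unimodular group, with affine normals parallel to $r$. The first result here determines exactly when these conclusions hold.

\begin{theorem}\label{maintheorem}
For an $n$-dimensional LSA $(\alg,\mlt)$ over a field $\fie$ of characteristic zero, the following are equivalent.
\begin{enumerate}
\item\label{m1} The characteristic polynomial $P$ solves \eqref{ma}.
\item\label{m2} $\tau$ is nondegenerate and $2\tr L=(n+1)\tr R$.
\item\label{m3} $\tau$ is nondegenerate and $P$ has no critical point in $\alg$.
\item\label{m4} $\tau$ is nondegenerate and the operator $R(r)$ has one-dimensional image.
\item\label{m5} $\tau$ is nondegenerate, the Lie algebra $\alg$ is solvable, and the zero set of $P$ over the algebraic closure $\bar{\fie}$ is irreducible.
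\end{enumerate}
When these hold, $\kappa=(-1)^{n-1}\det\tau$ and $P(x+tr)=P(x)+t$. If moreover $\fie=\rea$ and $n\geq2$, every level set of $P$ is an improper affine sphere with affine normal a constant multiple of $r$. In the simply-connected Lie group of $\alg$, the connected subgroup with Lie algebra $\ker\tr R$ is closed and unimodular, and it acts simply transitively on each level set.
\end{theorem}

In particular, \eqref{ma} by itself forces $\alg$ to be solvable and $e^{P}$ to be translationally homogeneous. Since a triangularizable LSA is solvable, Fox's theorem is contained in the following corollary.

\begin{corollary}\label{codimcorollary}
Suppose $\tau$ is nondegenerate and $[\alg,\alg]$ has codimension one. Then $P$ solves \eqref{ma} if and only if the Lie algebra $\alg$ is solvable, and if and only if $\tr R(r)=1$.
\end{corollary}

The level sets of $P$ can be improper affine spheres although \eqref{ma} fails (Example \ref{threeexample}). This weaker property also has an algebraic characterization.

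\begin{theorem}\label{localtheorem}
For a real LSA of dimension $n\geq2$ with $\tr R\neq0$, the following are equivalent.
\begin{enumerate}
\item\label{l1} A neighborhood of $0$ in $\{P=1\}$ is an improper affine sphere.
\item\label{l2} $\tau$ is nondegenerate and there is $u\neq0$ such that $(n+1)\,a\mlt u=2\tr L(a)\,u$ for all $a\in\alg$.
\end{enumerate}
In this case $\tr R(r)=1$, and each component of each nonzero level set of $P$ is an improper affine sphere with affine normals parallel to $u$. The component through $0$ is an entire graph along $u$ if and only if $P$ solves \eqref{ma}.
\end{theorem}

E.~B. Vinberg \cite{Vinberg} showed that every homogeneous convex domain containing no line has a simply transitive triangular group, and so comes from an LSA. In the introduction of \cite{Fox} it is proposed that there should be a similar correspondence between certain prehomogeneous actions of solvable groups and domains bounded by homogeneous improper affine spheres. The next theorem gives such a correspondence, and extends Fox's theorem to actions with isotropy. A domain is \textit{homogeneous} if its group of affine automorphisms is transitive. It has \textit{$C^{1}$ boundary} if its boundary is nonempty and, near each boundary point, the domain is the region on one side of a $C^{1}$ hypersurface.

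\begin{theorem}\label{domaintheorem}
For a domain $\Om\subset\rea^{n}$ the following are equivalent.
\begin{enumerate}
\item\label{d1} $\Om$ is homogeneous and has $C^{1}$ boundary.
\item\label{d2} In suitable affine coordinates $(y,z)\in\rea^{n-1}\times\rea$, $\Om=\{F>0\}$ for a polynomial $F=z-f(y)$ such that $\{F=1\}$ is an orbit of a unipotent affine group and $EF=F$ for a diagonalizable linear vector field $E$.
\item\label{d3} $\Om$ is an open orbit of the identity component of a solvable real algebraic group of affine transformations whose open orbit in $\mathbb{C}^{n}$ is the complement of an irreducible hypersurface.
\end{enumerate}
If these hold and $\pr\Om$ is nondegenerate at one point, then $F$ solves \eqref{ma}, and all the level sets of $F$, among them $\pr\Om$, are homogeneous improper affine spheres.
\end{theorem}

There remains the question whether, as in Vinberg's theory, the action can be taken to be simply transitive. The answer depends on the dimension.

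\begin{theorem}\label{conversetheorem}
Let $\Om\subset\rea^{n}$ be a homogeneous domain bounded by an improper affine sphere.
\begin{enumerate}
\item\label{c1} A connected Lie group of affine transformations acts simply transitively on $\Om$ if and only if $\Om$ is affinely equivalent to $\{P>0\}$ for an LSA satisfying the conditions of Theorem \ref{maintheorem}. This LSA can then be chosen triangularizable.
\item\label{c2} If $n\leq5$, such a group always exists. For every $n\geq6$ there is an $\Om$ for which none exists.
\item\label{c3} For $n=21$ there is an $\Om$ that comes from an LSA as in \eqref{c1}, but only from LSAs whose derived algebras have codimension at least three.
\end{enumerate}
\end{theorem}

By \eqref{c3}, Theorem \ref{maintheorem} yields hypersurfaces that Fox's theorem does not. No claim is made that $21$ is the least dimension in which this happens.

Section \ref{levelsection} records some formulas for Hessian determinants. Section \ref{actionsection} contains the main tool, Lemma \ref{graphlemma}, which produces a polynomial graph from the behavior of a prehomogeneous action at a fixed point of a Levi subgroup. Section \ref{lsasection} proves the results about LSAs, and section \ref{domainsection} proves Theorem \ref{domaintheorem}. The positive parts of Theorem \ref{conversetheorem} are proved in section \ref{simplysection}, and the negative parts by the examples of section \ref{examplesection}.

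The closest earlier work is \cite{Fox}. Its Theorem 4.3 derives \eqref{ma} from condition \eqref{m2} of Theorem \ref{maintheorem} together with translational homogeneity, and its Lemma 6.8 derives \eqref{ma} from condition \eqref{m4} together with the unimodularity of $\ker\tr R$. The use below of the relative invariance of Hessian determinants, and of a common eigenvector of the left multiplications, follows that paper. By \cite[section 6]{Fox}, condition \eqref{m4} says that $\alg$ is a graph extension, in the sense of Y. Choi, of a complete Hessian LSA. Thus Theorem \ref{maintheorem} shows that Choi's construction is exhaustive and that its unimodularity hypothesis is automatic. Choi and H. Kim \cite{Choi-Kim} related complete Hessian LSAs to entire improper affine spheres, assuming that a simply transitive unimodular group is given. K. Jo \cite{Jo} proved that strictly convex quasi-homogeneous domains are paraboloids. Homogeneous domains with a nondegenerate piece of boundary are studied in $\rea^{4}$ in \cite{EEI}, and for definite signature, or Lorentzian signature and large isotropy, in \cite{EMS}. The idea of using fixed points of reductive subgroups to study transitive affine actions is classical; see \cite{Auslander,Goldman-Hirsch,Baues}. The polynomials in Examples \ref{jordanexample} and \ref{gorensteinexample} belong to families constructed by R. Hildebrand \cite{Hildebrand} and by G. Fels and W. Kaup \cite{Fels-Kaup}. What is proved about them here concerns their transitive subgroups.

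\section{Hessian determinants and level sets}\label{levelsection}
For a function $F$ of $n$ variables, define $\Bd(F)$ by
\begin{align}\label{bdefined}
\det(\hess F+s\,dF\otimes dF)=\Hd(F)+s\Bd(F).
\end{align}
Then $\Bd(F)$ vanishes at the critical points of $F$, and \eqref{ma} reads $\Hd(P)+\Bd(P)=\kappa$. If $g$ is an affine transformation with linear part $\ell(g)$ and $F\circ g=cF$, the chain rule gives
\begin{align}\label{covariance}
\Hd(F)\circ g=c^{n}(\det\ell(g))^{-2}\Hd(F),\qquad \Bd(F)\circ g=c^{n+1}(\det\ell(g))^{-2}\Bd(F).
\end{align}

\begin{lemma}\label{levellemma}
Let $F$ be smooth on an open subset of $\rea^{n}$, and let $\Sigma$ be a connected open piece of a level set on which the derivative $\pr_{u}F$ along a constant vector $u$ does not vanish. Then $\Sigma$ is nondegenerate exactly where $\Bd(F)\neq0$. It is an improper affine sphere with affine normals parallel to $u$ if and only if $\Bd(F)/(\pr_{u}F)^{n+1}$ is a nonzero constant on $\Sigma$, and then the equiaffine normal is a constant multiple of $u$.
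\end{lemma}
\begin{proof}
Choose unimodular coordinates $(y,z)$ with $\pr_{z}=u$, and write $\Sigma$ locally as $z=\phi(y)$. The vectors $\pr_{i}+\phi_{i}\pr_{z}$ are annihilated by $dF$, and on them $\hess F$ has the matrix $-F_{z}\phi_{ij}$. Completing them by $\pr_{z}$ to a unimodular basis gives
\begin{align}\label{bgraph}
\Bd(F)=(-1)^{n-1}F_{z}^{n+1}\Hd(\phi).
\end{align}
The graph of $\phi$ is nondegenerate where $\Hd(\phi)\neq0$. Its equiaffine normal is parallel to $\pr_{z}$ if and only if $\Hd(\phi)$ is constant, and is then itself constant \cite[pp.~47--48]{Nomizu-Sasaki}.
\end{proof}

\section{Affine actions, vertices, and relative invariants}\label{actionsection}
Let $V$ be an $n$-dimensional vector space over a field $\fie$ of characteristic zero. An \textit{algebraic group} means a connected algebraic subgroup $G\subset\Aff(V)$ defined over $\fie$. Its Lie algebra $\g$ is regarded as a space of affine vector fields, $\g\cdot x$ is the space of their values at $x$, and $\g_{x}$ is the subalgebra of those vanishing at $x$. In this section orbits and level sets are taken over $\bar{\fie}$ unless they are called real. When $\fie=\rea$, a \textit{real orbit} is an orbit in $V$ of the identity component of the Lie group $G(\rea)$. The open real orbits are the connected components of $\{x\in V:\g\cdot x=V\}$. A \textit{relative invariant} is a nonzero polynomial $F$ such that $F\circ g=\chi(g)F$ for a character $\chi$ of $G$. It has no zeros on an open orbit.

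The following standard facts are used; see \cite{Borel,Mostow}.
\begin{itemize}
\item $G=M\ltimes U$, where $U$ is the unipotent radical and the \textit{Levi subgroup} $M$ is reductive and defined over $\fie$. Any given torus of $G$ defined over $\fie$ lies in some Levi subgroup. Representations of $M$ are completely reducible.
\item A unipotent group has no nontrivial characters, has a nonzero fixed vector in every nonzero representation, and has only closed orbits in affine space.
\item Over $\rea$, the \textit{hyperbolic part} of $X\in\g$, meaning the summand in its real Jordan decomposition that is diagonalizable over $\rea$, belongs to $\g$. It is tangent to a torus, and it acts as $X$ does in any one-dimensional real representation of $G$.
\end{itemize}
Complete reducibility, applied to the usual linear representation of $\Aff(V)$ on $V\oplus\fie$, shows that $M$ fixes a point of $V$. A point of $V$ fixed by some Levi subgroup will be called a \textit{vertex} of $G$.

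\begin{lemma}\label{vertexlemma}
If $G$ has an open orbit, every nonconstant relative invariant vanishes at every vertex. In particular, it has a zero with coordinates in $\fie$.
\end{lemma}
\begin{proof}
If a relative invariant is nonzero at a fixed point of $M$, its character is trivial on $M$. The character is also trivial on $U$, so the polynomial is constant on the open orbit.
\end{proof}

\begin{lemma}\label{graphlemma}
Let $G=M\ltimes U$, let $o\in V$ be fixed by $M$, and let $\nu\in V$ span a line stable under $\ell(M)$. Suppose that the orbit of $o+\nu$ is open and that of $o$ is not. Then there are a relative invariant $F$ and a vector $w$, both defined over $\fie$, such that:
\begin{enumerate}
\item\label{g1} $F(o)=0$, $F(o+\nu)=1$, and $\pr_{w}F=1$.
\item\label{g2} $\{F=1\}$ is an orbit of $U$, and $\{F\neq0\}$ is an orbit of $G$.
\item\label{g3} If $\fie=\rea$, the real level set $\{F=1\}$ is a real orbit of $U$, the real orbit of $o+\nu$ under $G$ is $\{F>0\}$, and $EF=F$ for some $E\in\fm$ diagonalizable over $\rea$.
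\end{enumerate}
\end{lemma}
\begin{proof}
Since $\fm\cdot(o+\nu)\subset\fie\nu$, the closed irreducible variety $Y=U(o+\nu)$ has codimension at most one. It is not the whole space because $G$ is not transitive. Hence its ideal is generated by a nonconstant polynomial $F_{0}$ defined over $\fie$. As $U$ has no nontrivial characters, $F_{0}$ is $U$-invariant. Any $U$-invariant polynomial is constant on $Y$, so is congruent to a constant modulo $F_{0}$. Therefore
\begin{align}\label{lowdegree}
\text{a $U$-invariant polynomial of degree at most $\deg F_{0}$ has the form $aF_{0}+b$},
\end{align}
with $a$ and $b$ constants. Put $F=F_{0}-F_{0}(o)$. For $g\in M$, the polynomial $F\circ g$ is $U$-invariant because $U$ is normal, and it vanishes at $o$. By \eqref{lowdegree} it is a constant multiple of $F$. Thus $F$ is a relative invariant of $G$. It does not vanish at $o+\nu$, so it can be rescaled so that $Y=\{F=1\}$. Its character $\chi$ is nontrivial, since $F$ is nonconstant and $G$ has an open orbit. Hence $\chi$ maps onto $\bar{\fie}^{\times}$, which proves \eqref{g2}.

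The proper subspace $K=\{v\in V:\pr_{v}F=0\}$ is stable under $\ell(G)$. Choose $w\notin K$ fixed modulo $K$ by $\ell(U)$. Then $\pr_{w}F$ is nonzero, $U$-invariant, and of degree less than $\deg F$. By \eqref{lowdegree} it is constant, and rescaling $w$ gives \eqref{g1}.

Let $\fie=\rea$. Because $\pr_{w}F=1$, the real level set $\{F=1\}$ is an entire graph, so is connected, and the components of $\{F\neq0\}$ are $\{F>0\}$ and $\{F<0\}$. With \eqref{g2} this gives the claims about real orbits. As $\chi$ is nontrivial on $M$, some $X\in\fm$ satisfies $XF=F$. Take for $E$ its hyperbolic part.
\end{proof}

\begin{lemma}\label{constantlemma}
Let $F$ be a relative invariant of $G$ with character $\chi$. Suppose that $\pr_{w}F=1$ and that $\{F\neq0\}$ is an orbit.
\begin{enumerate}
\item\label{k1} $F$ is irreducible over $\bar{\fie}$, and every relative invariant has the form $cF^{j}$.
\item\label{k2} $\Hd(F)=0$ and $\Bd(F)$ is constant.
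\item\label{k3} If $\Bd(F)\neq0$, then $F$ solves \eqref{ma} and $\ell(g)w=\chi(g)w$ for all $g\in G$.
\end{enumerate}
\end{lemma}
\begin{proof}
In coordinates with $w=\pr_{z}$, $F=z-f(y)$, which is irreducible. The zeros of any relative invariant lie in $\{F=0\}$, whence \eqref{k1}. Since $\hess F(w,\cdot)=0$, $\Hd(F)=0$. By \eqref{covariance}, $\Bd(F)$ is zero or a relative invariant. It is independent of $z$, so is constant by \eqref{k1}. Finally, differentiating $F\circ g=\chi(g)F$ along $w$ shows that $v=\ell(g)w-\chi(g)w$ satisfies $\pr_{v}F=0$. Such a $v$ lies in the kernel of $\hess F+dF\otimes dF$, whose determinant is $\Bd(F)$. This proves \eqref{k3}.
\end{proof}

\section{LSAs whose characteristic polynomials yield improper affine spheres}\label{lsasection}
Let $(\alg,\mlt)$ be an $n$-dimensional LSA over $\fie$, and write $\rho=\tr R$. The affine vector fields
\begin{align*}
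X^{a}_{x}=a+a\mlt x=(I+R(x))a,\qquad a\in\alg,
\end{align*}
satisfy $[X^{a},X^{b}]=-X^{[a,b]}$. They form a Lie algebra $\fa$, and $a\mapsto X^{a}_{x}$ is bijective exactly when $P(x)\neq0$. Conversely, an $n$-dimensional Lie algebra $\fa$ of affine vector fields on $V$ with $\fa\cdot x_{0}=V$ arises in this way from an LSA with origin $x_{0}$. Its characteristic polynomial is the determinant of a basis of $\fa$, normalized to equal $1$ at $x_{0}$. See \cite[section 3]{Fox}.

Say that a function $Q$ has \textit{weight} $\mu\in\alg^{\ast}$ if $X^{a}Q=\mu(a)Q$ for all $a$. A rational function of weight zero is constant. By a result of J. Helmstetter (\cite{Helmstetter}; see also \cite[Lemma 3.2]{Fox}), $P$ has weight $\rho$. Differentiating this statement along $v\in\alg$ gives
\begin{align}\label{commutation}
X^{a}(\pr_{v}P)=\rho(a)\pr_{v}P-\pr_{a\mlt v}P.
\end{align}
Evaluating at $0$ yields
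\begin{align}\label{jet}
dP_{0}=\rho,\qquad (\hess P)_{0}=\rho\otimes\rho-\tau.
\end{align}
Let $G$ be the smallest algebraic group whose Lie algebra contains $\fa$. Since the stabilizer of a line in a representation is algebraic, a nonzero polynomial has a weight if and only if it is a relative invariant of $G$. In particular $P$ is a relative invariant, and $\{P\neq0\}$ is the open orbit of $G$. By \eqref{covariance},
\begin{align}\label{weights}
\Hd(P)\ \text{has weight}\ n\rho-2\tr L,\qquad \Bd(P)\ \text{has weight}\ (n+1)\rho-2\tr L.
\end{align}

Suppose that $\tau$ is nondegenerate, so that $\rho\neq0$. It is shown in \cite[section 4, Lemma 4.1]{Fox} that $r\mlt r=r$, that $k=\rho(r)$ is a positive integer, and that the sum of $L(r)$ and its $\tau$-adjoint is $I+R(r)$. Taking traces in this last identity, and using \eqref{bdefined} and \eqref{jet}, gives
\begin{align}\label{rankformulas}
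2\tr L(r)=n+k,\qquad \Bd(P)(0)=-k\det(-\tau)\neq0.
\end{align}

\begin{lemma}\label{eigenlemma}
Suppose $\tau$ is nondegenerate and $u\neq0$ satisfies $a\mlt u=\la(a)u$ for all $a$. Then $\rho(u)\neq0$. If $u$ is scaled so that $\rho(u)=1$, then $\la=\tau(\cdot,u)$ and $P(tu)=1+t$, and $Q=\pr_{u}P$ is a relative invariant of weight $\rho-\la$ satisfying $\pr_{u}Q=0$ and $Q(0)=1$.
\end{lemma}
\begin{proof}
The identity $\tau(a,u)=\la(a)\rho(u)$ gives the first two claims. The operator $R(u)$ has one-dimensional image and trace $1$. Hence $P(x+tu)$ is an affine function of $t$, equal to $1+t$ when $x=0$. The weight of $Q$ is given by \eqref{commutation}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
\eqref{m1}$\implies$\eqref{m2}. Since $P$ is not constant, $\rho\neq0$, so the two weights in \eqref{weights} are distinct. Nonzero polynomials of distinct weights are linearly independent, and $\Hd(P)+\Bd(P)=\kappa$ has weight zero. Hence one of $\Hd(P)$ and $\Bd(P)$ is zero and the other is $\kappa$. By \eqref{bdefined} and \eqref{jet},
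\begin{align*}
\det(-\tau)=\Hd(P)(0)-\Bd(P)(0)=\pm\kappa,
\end{align*}
so $\tau$ is nondegenerate. By \eqref{rankformulas}, $\Bd(P)\neq0$. Thus $\Bd(P)=\kappa=-\det(-\tau)$, and the weight $(n+1)\rho-2\tr L$ of $\Bd(P)$ is zero.

\eqref{m2}$\implies$\eqref{m3}. By \eqref{weights} and \eqref{rankformulas}, $\Bd(P)$ is a nonzero constant.

\eqref{m3}$\implies$\eqref{m4}. Let $o\in\alg$ be fixed by a Levi subgroup $M$ of $G$. By Lemma \ref{vertexlemma}, $P(o)=0$, and by hypothesis $dP_{o}\neq0$. The hyperplane $\ker dP_{o}$ is stable under $\ell(M)$, so has a stable complementary line. This line contains a vector $\nu$ with $P(o+\nu)\neq0$. Lemma \ref{graphlemma} applies, and by Lemma \ref{constantlemma}, $P=cF^{j}$. Since $dP_{o}\neq0$, $j=1$. So, after rescaling $w$, $\pr_{w}P=1$. By \eqref{jet}, $\rho(w)=1$ and $\tau(\cdot,w)=\rho$, that is, $w=r$. As $\Bd(P)\neq0$, Lemma \ref{constantlemma}\eqref{k3} gives $a\mlt r=\rho(a)r$ for all $a$.

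\eqref{m4}$\implies$\eqref{m1} and \eqref{m5}. Since $r\mlt r=r$, the operator $R(r)$ is a projection onto $\fie r$, and $\rho(r)=1$. Lemma \ref{eigenlemma} with $u=r$ shows that $a\mlt r=\rho(a)r$ and that $\pr_{r}P$ has weight zero, so $\pr_{r}P=1$. By Lemma \ref{constantlemma} and \eqref{rankformulas}, $P$ is irreducible over $\bar{\fie}$ and solves \eqref{ma}. Let $\mathfrak{s}$ be a semisimple Lie subalgebra of $\alg$. By Weyl's theorem the fields $X^{a}$, $a\in\mathfrak{s}$, have a common zero $p$. Since $\rho$ vanishes on $\mathfrak{s}=[\mathfrak{s},\mathfrak{s}]$, $\mathfrak{s}\mlt r=0$, so these fields vanish on the whole line $p+\fie r$. This line contains points where $P\neq0$. Hence $\mathfrak{s}=0$, and $\alg$ is solvable by Levi's theorem.

\eqref{m5}$\implies$\eqref{m4}. Both conditions are unaffected by extension of scalars, so let $\fie=\bar{\fie}$. Lie's theorem provides $u$ as in Lemma \ref{eigenlemma}. By hypothesis $P$ is a power of an irreducible polynomial, and $P(tu)=1+t$ shows that $P$ is itself irreducible. The relative invariant $Q$ has all its zeros in $\{P=0\}$ and has smaller degree than $P$, so is constant. Thus $\la=\rho$ and $u=r$.

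The value of $\kappa$ and the identity $\pr_{r}P=1$ were obtained along the way. Let $\fie=\rea$. The level sets of $P$ are entire graphs along $r$, and are improper affine spheres by Lemma \ref{levellemma}. The homomorphism $\rho$ integrates to a homomorphism from the simply-connected group of $\alg$ onto $\rea$. Its kernel $\mathcal{H}$ is closed and connected. It is unimodular because $\tr\ad=\tr L-\tr R$ vanishes on the ideal $\ker\rho$, by \eqref{m2}. The orbits of $\mathcal{H}$ in $\{P=1\}$ are open, and this level set is connected, simply connected, and of the same dimension as $\mathcal{H}$. So $\mathcal{H}$ acts on it simply transitively. Since $(\ker\rho)\mlt r=0$, the action of $\mathcal{H}$ commutes with the translations along $r$, and the same holds for every level set.
\end{proof}

\begin{proof}[Proof of Corollary \ref{codimcorollary}]
It can be assumed that $\fie=\bar{\fie}$. Every linear form vanishing on $[\alg,\alg]$ is a multiple of $\rho$. In particular, \eqref{rankformulas} gives $2k\tr L=(n+k)\rho$, so condition \eqref{m2} of Theorem \ref{maintheorem} is equivalent to $k=1$. An irreducible factor $Q$ of $P$ is a nonconstant relative invariant because $G$ is connected. Its weight is $c\rho$ with $c\neq0$, so $dQ/Q=c\,dP/P$. Comparing poles shows that $P$ has no other irreducible factor. Hence condition \eqref{m5} is equivalent to solvability.
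\end{proof}

\begin{proof}[Proof of Theorem \ref{localtheorem}]
First suppose only that $\tau$ is nondegenerate and that $u$, $\la$, and $Q$ are as in Lemma \ref{eigenlemma}, with $\rho(u)=1$. The rational function $\Delta=\Bd(P)/Q^{n+1}$ is defined and nonzero on $\{P\neq0\}$. By \eqref{weights} it has weight $\delta=(n+1)\la-2\tr L$. Since $\la(r)=\tau(r,u)=1$, \eqref{rankformulas} gives
\begin{align}\label{deltar}
\delta(r)=1-k.
\end{align}
Condition \eqref{l2} says that $\delta=0$ for some such $u$. In that case $k=1$ and $\Delta$ is constant. By Lemma \ref{levellemma}, each component of each nonzero level set is an improper affine sphere with normals parallel to $u$.

Now assume \eqref{l1}. By \eqref{jet}, the second fundamental form at $0$ is a multiple of the restriction of $\tau$ to $\ker\rho$, so this restriction is nondegenerate. If $\tau$ were degenerate, its radical would be a line $\rea v$ with $\rho(v)\neq0$. Applying $\rho$ to
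\begin{align*}
(v\mlt a)\mlt v-v\mlt(a\mlt v)=(a\mlt v)\mlt v-a\mlt(v\mlt v)
\end{align*}
shows that $v\mlt v$ would lie in the radical. As $\rho(v\mlt v)=\tau(v,v)=0$, this forces $v\mlt v=0$. Then $X^{v}=v$ along $\rea v$, so $P(tv)=e^{t\rho(v)}$, which is impossible for a polynomial. Hence $\tau$ is nondegenerate.

Let $u$ span the affine normal direction, with $\rho(u)=1$. For $a\in\ker\rho$ the flow of $X^{a}$ preserves the level set, and so preserves this direction. Thus $a\mlt u=\mu(a)u$ for a linear form $\mu$ on $\ker\rho$. Since $\ker\rho$ is a Lie ideal, the invariance lemma used in proving Lie's theorem shows that
\begin{align*}
W=\{v\in\alg: a\mlt v=\mu(a)v\ \text{for all}\ a\in\ker\rho\}
\end{align*}
is stable under $L(\alg)$. If $v\in W\cap\ker\rho$, then $\tau(a,v)=\mu(a)\rho(v)=0$ for all $a\in\ker\rho$, so $v=0$. Hence $W=\rea u$, and $u$ is as in the first paragraph. By Lemma \ref{levellemma}, $\Delta$ is constant on the level set near $0$, so $\delta=j\rho$ for some $j\in\rea$. Therefore $\Delta=\Delta(0)P^{j}$ near $0$, and
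\begin{align*}
\Bd(P)(tu)=\Delta(0)(1+t)^{j}
\end{align*}
for small $t$. The left side is a polynomial, so $j\geq0$. By \eqref{deltar}, $j=(1-k)/k\leq0$. Thus $\delta=0$, which is \eqref{l2}.

Finally, suppose the component through $0$ is an entire graph along $u$. Then every line parallel to $u$ contains a point where $P\neq0$, and so where $Q\neq0$. Since $\pr_{u}Q=0$, $Q$ has no real zero. Hence $P$ has no critical point, and solves \eqref{ma} by Theorem \ref{maintheorem}. The converse is part of Theorem \ref{maintheorem}.
\end{proof}

\section{Homogeneous domains with differentiable boundary}\label{domainsection}
In the proof of Theorem \ref{maintheorem} the zero set of $P$ was known to be smooth at a vertex. For a domain, the main point is to find a vertex on its boundary.

\begin{lemma}\label{boundarylemma}
Let $\Om\subset V$ be an open real orbit of a real algebraic group $G$. If $\Om$ has $C^{1}$ boundary, then the hypotheses of Lemma \ref{graphlemma} hold for some $M$, $o$, and $\nu$ with $o+\nu\in\Om$. In particular, $\Om=\{F>0\}$.
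\end{lemma}
\begin{proof}
It suffices to find a vertex $o\in\pr\Om$. Indeed, the orbit of $o$ is then not open, and a Levi subgroup fixing $o$ preserves $T_{o}\pr\Om$, and so also a complementary line. A short inward vector on this line serves as $\nu$.

The proof is by induction on $\dim V$. Let $W\subset V$ be a minimal nonzero subspace stable under $\ell(G)$, and let $\pi:V\to V/W$ be the projection.

\textit{Case 1: $W=V$.} This includes $\dim V=1$. The vectors fixed by $\ell(U)$ form a nonzero stable subspace, so $U$ consists of translations. These translations form a stable subspace, which is proper since $\Om\neq V$. So $U$ is trivial, and $G$ fixes a vertex $o$. The set $\{x:\g\cdot x=V\}$, and hence its component $\Om$, is preserved by the positive dilations centered at $o$. Thus $o\in\bar{\Om}$. Being a fixed point, $o\notin\Om$.

\textit{Case 2: $W\neq V$ and $\Om+W=\Om$.} Then $\pi(\Om)$ has $C^{1}$ boundary and is an open real orbit of the image of $G$ in $\Aff(V/W)$. By induction its boundary is the real zero set of a nonconstant relative invariant $F'$. By Lemma \ref{vertexlemma}, $F'\circ\pi$ vanishes at every vertex of $G$, so every vertex lies on $\pr\Om$.

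\textit{Case 3: $W\neq V$ and $x+W\not\subset\Om$ for some $x\in\Om$.} Let $\Om'$ be the component of $\Om\cap(x+W)$ containing $x$, and let $G'$ be the identity component of the stabilizer of $x+W$ in $G$. The value modulo $W$ of a field in $\g$ is constant along $x+W$. This has two consequences. First, $\g'\cdot x'=W$ for all $x'\in\Om'$, so $\Om'$ is an open real orbit of $G'$ in $x+W$. Second, if $q\in\pr\Om\cap(x+W)$, then $\g\cdot q\subset T_{q}\pr\Om$ projects onto $V/W$. So $\pr\Om$ is transverse to $x+W$, and $\Om'$ has $C^{1}$ boundary in $x+W$.

Apply the inductive hypothesis and Lemma \ref{graphlemma}\eqref{g3} to the image of $G'$ in $\Aff(x+W)$. There result $p\in\pr\Om'$ and $X\in\g_{p}$ whose linear part acts as the identity on $W/T_{p}\pr\Om'=V/T_{p}\pr\Om$. Replacing $X$ by its hyperbolic part, it can be assumed that $X$ is diagonalizable. Then $X$ is tangent to some Levi subgroup, so the affine subspace $Z$ of zeros of $X$ contains a vertex. It remains to show that $Z\subset\pr\Om$.

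For $q\in Z\cap\pr\Om$, the linear part of $X$ acts on $V/T_{q}\pr\Om$ by a scalar $c(q)$. The function $c$ is continuous and has finitely many values, so is locally constant. The set $S=\{q\in Z\cap\pr\Om:c(q)=1\}$ is closed in $Z$ and contains $p$. Let $q\in S$. Then $Z-q\subset T_{q}\pr\Om$, and there is an eigenvector $v$ of eigenvalue $1$ transverse to $T_{q}\pr\Om$. Near $q$, $\pr\Om$ is a graph $\{q+y+\phi(y)v:y\in T_{q}\pr\Om\}$. For small $y\in Z-q$, the flow of $X$ carries the boundary point $q+y+\phi(y)v$ to the boundary point $q+y+e^{t}\phi(y)v$. Taking $t<0$ shows $\phi(y)=0$. Thus $S$ is open in $Z$, and $S=Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{domaintheorem}]
\eqref{d1}$\implies$\eqref{d2} and \eqref{d3}. As observed in \cite{Vinberg}, the Lie algebra $\g$ of the affine automorphism group $\Aut(\Om)$ is that of an algebraic group $G$. To see this, let $G$ be the identity component of the normalizer of $\g$. The identity component of $G(\rea)$ contains that of $\Aut(\Om)$, and it preserves each component of $\{x:\g\cdot x=V\}$, so preserves $\Om$. The two identity components are therefore equal. Lemmas \ref{boundarylemma} and \ref{graphlemma}, with the origin placed at $o$, give \eqref{d2}. If $T\subset M$ is a torus tangent to $E$, the solvable group $T\ltimes U$ is transitive on $\{F\neq0\}\subset\mathbb{C}^{n}$, which gives \eqref{d3}.

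\eqref{d2}$\implies$\eqref{d1}. The unipotent group preserves the irreducible polynomial $F-1$, so preserves $\Om$. Together with the flow of $E$ it acts transitively on $\Om$.

\eqref{d3}$\implies$\eqref{d1}. The hypersurface has an irreducible equation $F$, which can be taken real and is a relative invariant. Let $K=\{v\in\mathbb{C}^{n}:\pr_{v}F=0\}$. By Lie's theorem there is a common eigenvector $w$ in $\mathbb{C}^{n}/K$. Then $\pr_{w}F$ is a relative invariant of degree less than $\deg F$, so is a nonzero constant. The same holds with $w$ replaced by its real or its imaginary part. So the real zero set of $F$ is an entire polynomial graph, and $\Om$ is one of its two sides.

If $\pr\Om$ is nondegenerate at a point, then $\Bd(F)\neq0$ there, and the last claim follows from Lemmas \ref{constantlemma} and \ref{levellemma}. In this case Lemma \ref{constantlemma}\eqref{k3} shows that $U$ commutes with the translations along $w$, so every level set of $F$ is an orbit of $U$.
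\end{proof}

\section{Simply transitive subgroups}\label{simplysection}
In this section $\Om=\{F>0\}\subset\rea^{n}$ is a homogeneous domain bounded by an improper affine sphere, and $\g$, $U$, $E$, $o$, and $w$ are as in the proof of Theorem \ref{domaintheorem}. Choose coordinates $(y,z)$ with origin $o$ such that $w=\pr_{z}$ and $T_{o}\pr\Om=\{z=0\}$. Then $F=z-f(y)$, where $f$ vanishes to second order at $0$, and $\Hd(f)$ is a nonzero constant by \eqref{bgraph}. By Lemma \ref{constantlemma}\eqref{k3}, every $X\in\g$ has the form
\begin{align}\label{fieldform}
X=(b+By)\cdot\pr_{y}+(cz+l(y))\pr_{z},\qquad XF=cF,
\end{align}
with $l$ affine. Equivalently, $(b+By)\cdot\pr_{y}f=cf+l$. In particular $l(0)=0$, and $l=0$ if $b=0$.

\begin{lemma}\label{etalelemma}
Let $\fa\subset\g$ be an $n$-dimensional subalgebra with $\fa\cdot x=\rea^{n}$ for all $x\in\Om$. The LSA determined by $\fa$, with origin at a point where $F=1$, has characteristic polynomial $F$. So it satisfies the conditions of Theorem \ref{maintheorem}.
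\end{lemma}
\begin{proof}
By \eqref{fieldform}, the determinant $P$ of a basis of $\fa$ has degree at most one in $z$. It vanishes on $\pr\Om$, to which $\fa$ is tangent. Hence $P=Q(y)F$. Each line parallel to $w$ meets $\Om$, so $Q$ has no real zero. Since $P$ and $F$ have weights, so does $Q$. By Lemma \ref{vertexlemma}, applied to the smallest algebraic group whose Lie algebra contains $\fa$, $Q$ is constant.
\end{proof}

The next proof adapts L. Auslander's passage from a simply transitive group to a unipotent one \cite{Auslander}.

\begin{lemma}\label{triangularlemma}
If a real LSA satisfies the conditions of Theorem \ref{maintheorem}, there is a triangularizable LSA on the same vector space with the same characteristic polynomial.
\end{lemma}
\begin{proof}
Let $\fh=\{X^{a}:a\in\ker\rho\}$, and let $\hat{H}$ be the smallest algebraic group whose Lie algebra $\hat{\fh}$ contains $\fh$. It preserves $P$ and commutes with the translations along $r$. It is solvable, so $\hat{H}=T\ltimes N$ with $T$ a torus and $N$ unipotent, and $[\hat{\fh},\hat{\fh}]=[\fh,\fh]\subset\fn$ \cite[\S7]{Borel}. The projection $\fn'$ of $\fh$ to $\fn$ along $\mathfrak{t}$ contains $[\hat{\fh},\hat{\fh}]$, so is an ideal consisting of nilpotent elements. Hence $\mathfrak{t}\oplus\fn'$ is algebraic. As it contains $\fh$, $\fn'=\fn$, so $\dim\fn\leq n-1$. The torus $T$ fixes pointwise some line parallel to $r$, so has a fixed point on each level set of $P$. Since $\hat{H}$ is transitive on each level set, so is $N$, and $\dim\fn=n-1$.

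The field $X^{r}$ normalizes $\fh$, and hence $\fn$, and $X^{r}P=P$. Its hyperbolic part $E'$ therefore normalizes $\fn$ and satisfies $E'P=P$. The solvable Lie algebra $\rea E'\oplus\fn$ has only real eigenvalues, so is triangularizable. Apply Lemma \ref{etalelemma} to it and to the domain $\{P>0\}$.
\end{proof}

\begin{lemma}\label{lowdimlemma}
If $n\leq5$, then $\g$ contains a subalgebra as in Lemma \ref{etalelemma}.
\end{lemma}
\begin{proof}
Among the $\ad E$-stable subalgebras $\fn\subset\fu$ with $\fn\cdot o=T_{o}\pr\Om$, choose one of least dimension. The corresponding unipotent group $N$ has closed orbits, so is transitive on $\pr\Om$, and hence on every level set of $F$. It suffices to show $\fn_{o}=0$, for then $\rea E\oplus\fn$ is the required subalgebra.

First, $\fn_{o}\subset[\fn,\fn]$. Otherwise, since $\ad E$ is diagonalizable, some linear form on $\fn/[\fn,\fn]$ that is an eigenvector of $\ad E$ would be nonzero on $\fn_{o}$. Its kernel in $\fn$ would contradict minimality.

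Put $m=n-1$. By Engel's theorem there is a flag $0=V_{0}\subset V_{1}\subset\dots\subset V_{m}=\rea^{m}$ such that the matrices $B$ in \eqref{fieldform} of the elements of $\fn$ map $V_{i}$ to $V_{i-1}$. Suppose $0\neq\sigma\in\fn_{o}$. Then $\sigma=B_{0}y\cdot\pr_{y}$ with $B_{0}\neq0$, and $\sigma f=0$. So $B_{0}$ is skew for the nondegenerate form $(\hess f)_{0}$, and has even rank. As $\sigma\in[\fn,\fn]$, $B_{0}$ maps $V_{i}$ to $V_{i-2}$, so has rank at most $m-2$. Hence $m=4$, and $V_{2}$ is both the kernel and the image of $B_{0}$. By skewness, $V_{2}$ is isotropic for $(\hess f)_{0}$.

The action of $N$ on $\rea^{4}$ is transitive and preserves $\hess f$ and the directions in $V_{2}$. So $V_{2}$ is isotropic for $\hess f$ at every point. In suitable linear coordinates $y=(s,t)\in\rea^{2}\times\rea^{2}$ with $V_{2}=\{s=0\}$, therefore,
\begin{align*}
f=t\cdot\Phi(s)+g(s),\qquad \Phi(s)=s+O(|s|^{2}),\qquad \sigma=Ss\cdot\pr_{t},
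\end{align*}
with $S$ invertible. The equation $\sigma f=0$ reads $Ss\cdot\Phi(s)=0$. Its quadratic part shows that $S$ is skew-symmetric, and then the full equation gives $\Phi(s)=\phi(s)s$ for a polynomial $\phi$. Since $\Hd(f)=(\det d\Phi)^{2}=\phi^{2}(\phi+s\cdot\pr_{s}\phi)^{2}$ is constant, $\phi=1$. Thus $f=s\cdot t+g(s)$.

For an element of $\fn$, the function $(b+By)\cdot\pr_{y}f$ is affine, so has no terms bilinear in $s$ and $t$. This forces
\begin{align*}
B=\begin{pmatrix}A&0\\ C&-A^{T}\end{pmatrix},
\end{align*}
with $A$ nilpotent. The lower left block of the commutator of two such matrices is
\begin{align*}
(C_{1}A_{2}+A_{2}^{T}C_{1})-(C_{2}A_{1}+A_{1}^{T}C_{2}).
\end{align*}
It is symmetric, because $JA+A^{T}J=(\tr A)J=0$ for every skew-symmetric $2\times2$ matrix $J$. Since $\sigma\in[\fn,\fn]$, $S$ is symmetric. As $S$ is also skew-symmetric and invertible, this is a contradiction.
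\end{proof}

\begin{proof}[Proof of Theorem \ref{conversetheorem}]
The Lie algebra of a simply transitive group is as in Lemma \ref{etalelemma}. Conversely, for an LSA satisfying the conditions of Theorem \ref{maintheorem}, the $n$-dimensional connected group generated by the fields $X^{a}$ is transitive on the simply connected domain $\{P>0\}$, so is simply transitive. With Lemma \ref{triangularlemma} this proves \eqref{c1}. Claim \eqref{c2} follows from Lemma \ref{lowdimlemma} and Example \ref{jordanexample}, and claim \eqref{c3} from Example \ref{gorensteinexample}.
\end{proof}

\section{Examples}\label{examplesection}
The first two examples concern the conditions in Theorem \ref{maintheorem}. The last two complete the proof of Theorem \ref{conversetheorem}.

\begin{example}
The associative algebra of real $m\times m$ matrices, $m\geq2$, has the nondegenerate trace form $m\tr(ab)$, and its derived algebra has codimension one. The zero set of $P(x)=\det(I+x)^{m}$ is irreducible. Here $r=I$ and $\tr R(r)=m^{2}$, so $P$ does not solve \eqref{ma}. Thus solvability cannot be omitted from condition \eqref{m5} of Theorem \ref{maintheorem}.
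\end{example}

\begin{example}\label{threeexample}
On $\rea^{3}$ the vector fields
\begin{align*}
\pr_{y}+x\pr_{z},\qquad x\pr_{x}+z\pr_{z},\qquad y\pr_{y}+z\pr_{z}
\end{align*}
span a triangular Lie algebra. With origin $(1,0,1)$ they define an LSA having $P=x(z-xy)$. Here $\Hd(P)=0$ and $\Bd(P)=-x^{4}$, so $\tau$ is nondegenerate and $\Hd(e^{P})=-x^{4}e^{3P}$. Thus \eqref{ma} fails, although the components of the nonzero level sets $z=xy+c/x$ are improper affine spheres by Lemma \ref{levellemma}. By Theorem \ref{localtheorem}, $\tr R(r)=1$. So irreducibility cannot be omitted from condition \eqref{m5} of Theorem \ref{maintheorem}, and condition \eqref{m4} cannot be weakened to $\tr R(r)=1$. It follows also that $R(r)$ is not a projection.
\end{example}

\begin{example}\label{jordanexample}
Given $n\geq6$, write $n=2p+q+1$ with $p\geq2$ and $q\in\{1,2\}$. Use coordinates $(s,v,t,z)\in\rea^{p}\times\rea^{q}\times\rea^{p}\times\rea$, with origin $o$. Define $Q:\rea^{p}\to\rea^{q}$ by $Q(s)=|s|^{2}$ if $q=1$, and $Q(s)=(|s|^{2},s_{1}^{2})$ if $q=2$. Write its polarization as $Q_{a}s=Q_{s}a$, so that $Q_{s}s=Q(s)$. Let $F=z-f$, where
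\begin{align*}
f=s\cdot t+\tfrac12|v|^{2}-v\cdot Q(s)+\tfrac14|Q(s)|^{2}.
\end{align*}
Direct differentiation shows that $F$ is annihilated by the affine vector fields
\begin{align*}
Y_{1}(a)&=a\cdot\pr_{s}+Q_{a}s\cdot\pr_{v}+Q_{a}^{T}v\cdot\pr_{t}+(a\cdot t)\pr_{z},\\
Y_{2}(b)&=b\cdot\pr_{v}+Q_{s}^{T}b\cdot\pr_{t}+(b\cdot v)\pr_{z},\\
Y_{3}(a)&=a\cdot\pr_{t}+(a\cdot s)\pr_{z},
\end{align*}
for $a\in\rea^{p}$ and $b\in\rea^{q}$. Also $\mathcal{E}F=4F$ for $\mathcal{E}=s\cdot\pr_{s}+2v\cdot\pr_{v}+3t\cdot\pr_{t}+4z\pr_{z}$. These fields span the tangent space wherever $F\neq0$, so $\Om=\{F>0\}$ is homogeneous. Its boundary is nondegenerate at $o$, so is an improper affine sphere by Theorem \ref{domaintheorem}. Moreover, $[Y_{1}(a),Y_{1}(a')]=(Q_{a'}^{T}Q_{a}-Q_{a}^{T}Q_{a'})s\cdot\pr_{t}$, and in particular
\begin{align}\label{sigma}
\sigma=[Y_{1}(e_{1}),Y_{1}(e_{2})]=s_{1}\pr_{t_{2}}-s_{2}\pr_{t_{1}}.
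\end{align}
This field vanishes at $x_{0}=(0,0,0,1)\in\Om$. Let $\g$ be the Lie algebra of $\Aut(\Om)$. It will be shown that every subalgebra $\fa\subset\g$ with $\fa\cdot x_{0}=\rea^{n}$ contains $\sigma$, so that $\Om$ has no simply transitive group.

The space $\g$ is the direct sum of $\g_{o}$ and the span of the fields $Y_{j}$. By \eqref{fieldform}, an element of $\g_{o}$ acts linearly on $(s,v,t)$ and multiplies each homogeneous component of $f$ by the same constant. So it preserves the real zero set $\{s=0\}$ of the quartic component. It also preserves the orthogonal complement $\{s=v=0\}$ of this subspace with respect to the quadratic component. Hence, if $\g^{j}$ is the eigenspace of $\ad\mathcal{E}$ with eigenvalue $-j$, then $\g_{o}\subset\g^{0}\oplus\g^{1}\oplus\g^{2}$. Since the $Y_{j}$ lie in $\g^{j}$,
\begin{align*}
\g=\g^{0}\oplus\g^{1}\oplus\g^{2}\oplus\g^{3},\qquad \g^{3}=\{Y_{3}(a):a\in\rea^{p}\}.
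\end{align*}
An element of $\g_{o}\cap\g^{1}$ has the form $As\cdot\pr_{v}+A'v\cdot\pr_{t}$ and annihilates $f$. The cubic component gives $As\cdot Q(s)=0$. So $A=0$, because $|s|^{2}$ and $s_{1}^{2}$ are coprime. The quadratic component then gives $A'=0$. Thus $\g^{1}=\{Y_{1}(a):a\in\rea^{p}\}$. Finally, $\g^{0}=\rea\mathcal{E}\oplus\mathfrak{k}$, where the elements of $\mathfrak{k}$ are block diagonal and annihilate $f$. Their flows preserve $|Q(s)|^{2}$, $|v|^{2}$, and $s\cdot t$, so are bounded. Hence the eigenvalues of the elements of $\ad\mathfrak{k}$ are purely imaginary.

Let $\fa\cdot x_{0}=\rea^{n}$. By \eqref{fieldform}, $\fa\cdot o=\g\cdot o$, and an element $D\in\fa$ with value $4\pr_{z}$ at $x_{0}$ vanishes at $o$ and lies in $\mathcal{E}+\mathfrak{k}+\g^{2}$. It follows that $\g^{\geq j}=\bigoplus_{i\geq j}\g^{i}$ is the sum of the generalized eigenspaces of $\ad D$ whose eigenvalues have real part at most $-j$. The surjection $\fa\to\g/\g_{o}$ commutes with $\ad D$, so
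\begin{align*}
(\fa\cap\g^{\geq j})\cdot o=\g^{\geq j}\cdot o.
\end{align*}
For $j=3$ this gives $\g^{3}\subset\fa$. For $j=1$ it shows that $\fa$ meets $Y_{1}(a)+\g^{\geq2}$ for every $a$. By \eqref{sigma}, $\fa$ meets $\sigma+\g^{3}$, so $\sigma\in\fa$.
\end{example}

\begin{example}\label{gorensteinexample}
Let $g_{1}=x^{2}y-y^{4}$ and $g_{2}=xy^{2}-x^{4}$, and put
\begin{align*}
C_{0}=\rea[[x,y]]/(g_{1},g_{2}),\qquad C=C_{0}[t]/(t^{2}),
\end{align*}
with maximal ideals $V_{0}$ and $V$. Adding the intersection multiplicities of the factors of $g_{1}=y(x^{2}-y^{3})$ and $g_{2}=x(y^{2}-x^{3})$ gives $\dim C_{0}=1+3+3+4=11$, so $\dim V=21$.

Every derivation $B$ of $C_{0}$ preserving $V_{0}$ maps $V_{0}$ into $V_{0}^{2}$. To see this, lift $B$ to $\rea[[x,y]]$. Its linear part preserves the span of $x^{2}y$ and $xy^{2}$, so has the form $\alpha x\pr_{x}+\beta y\pr_{y}$. In the equation $Bg_{1}=h_{1}g_{1}+h_{2}g_{2}$, the cubic terms give $h_{1}(0)=2\alpha+\beta$. Setting $x=0$ and comparing coefficients of $y^{4}$ gives $h_{1}(0)=4\beta$. So $2\alpha=3\beta$. By symmetry $2\beta=3\alpha$, and $\alpha=\beta=0$.

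Being a complete intersection, $C$ is Gorenstein. Its socle is a line $\rea w\subset tC_{0}$. Choose a linear form $\omega$ on $C$ with $\omega(C_{0})=0$ and $\omega(w)=1$. Then the pairing $\omega(\xi\eta)$ on $C$ is nondegenerate. Define a polynomial on $V$ by
\begin{align*}
F(\xi)=\omega(\log(1+\xi))=\omega(\xi)-\tfrac12\omega(\xi^{2})+\tfrac13\omega(\xi^{3})-\cdots.
\end{align*}
Then $\pr_{w}F=1$, and the kernel of $(\hess F)_{0}$ is $\rea w$, so $\{F=0\}$ is nondegenerate at $0$. The commuting fields $Y(a)_{\xi}=a(1+\xi)$, for $a\in V\cap\ker\omega$, annihilate $F$ and span the tangent spaces of its level sets. The derivation $t\pr_{t}$ of $C$ defines a linear vector field $E$ on $V$ with $EF=F$ and $[E,Y(a)]=-Y(t\pr_{t}a)$. So $\Om=\{F>0\}$ is homogeneous and is bounded by an improper affine sphere. By Lemma \ref{etalelemma}, $E$ and the $Y(a)$ define a $21$-dimensional LSA with characteristic polynomial $F$.

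The Lie algebra $\g$ of $\Aut(\Om)$ is spanned by the $Y(a)$ and by linear fields $\xi\mapsto B\xi$ that multiply $F$ by a constant $c$. Such a $B$ is a derivation; this is known from \cite{Choi-Kim,Fels-Kaup}, and is checked as follows. For $\xi,\eta,\zeta\in V$, the quadratic and cubic components of $F$ give
\begin{align*}
\omega(B(\xi\eta)\zeta)=c\,\omega(\xi\eta\zeta)-\omega(\xi\eta\,B\zeta)=\omega\bigl(((B\xi)\eta+\xi(B\eta))\zeta\bigr).
\end{align*}
The linear and quadratic components give the equality of the outer terms for $\zeta=1$. By nondegeneracy, $B$ extends to a derivation of $C$. Since $2tB(t)=0$, $B$ preserves the ideal $tC$, so induces a derivation of $C_{0}$ preserving $V_{0}$.

Let $\pi:V\to V_{0}/V_{0}^{2}\cong\rea^{2}$ be the natural projection. By the preceding, $\pi(B\xi)=0$, while $\pi(Y(a)_{\xi})=\pi(a)$. So for every $X\in\g$ both $\pi(X_{\xi})$ and $XF/F$ are constant, and together they define a Lie algebra homomorphism from $\g$ to the abelian algebra $\rea^{3}$. As $\pi(w)=0$ and $\pr_{w}F=1$, this homomorphism is surjective on every subalgebra that spans the tangent space at a point where $F\neq0$. The derived algebra of such a subalgebra therefore has codimension at least three. In particular, the improper affine sphere $\{F=0\}$ is not affinely equivalent to any of those given by the main theorem of \cite{Fox}.
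\end{example}

\begin{thebibliography}{99}
\bibitem{Auslander} L. Auslander, \emph{Simply transitive groups of affine motions}, Amer. J. Math. \textbf{99} (1977), 809--826.
\bibitem{Baues} O. Baues, \emph{Prehomogeneous affine representations and flat pseudo-Riemannian manifolds}, arXiv:0809.0824.
\bibitem{Borel} A. Borel, \emph{Linear algebraic groups}, second ed., Springer, New York, 1991.
\bibitem{Choi-Kim} Y. Choi and H. Kim, \emph{A characterization of Cayley hypersurface and Eastwood and Ezhov conjecture}, Internat. J. Math. \textbf{16} (2005), no.~8; arXiv:math/0503249.
\bibitem{EEI} M. Eastwood, V. Ezhov, and A. Isaev, \emph{Towards a classification of homogeneous tube domains in $\mathbb{C}^{4}$}, arXiv:math/0408125.
\bibitem{EMS} V. Ezhov, A. Medvedev, and G. Schmalz, \emph{Classification of homogeneous affine tube domains with large automorphism groups in arbitrary dimensions}, arXiv:1804.02326.
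\bibitem{Fels-Kaup} G. Fels and W. Kaup, \emph{Nilpotent algebras and affinely homogeneous surfaces}, arXiv:1101.3088.
\bibitem{Fox} D.~J.~F. Fox, \emph{Left-symmetric algebras and homogeneous improper affine spheres}, arXiv:1707.08896.
\bibitem{Goldman-Hirsch} W.~M. Goldman and M.~W. Hirsch, \emph{Affine manifolds and orbits of algebraic groups}, Trans. Amer. Math. Soc. \textbf{295} (1986), 175--198.
\bibitem{Helmstetter} J. Helmstetter, \emph{Radical d'une alg\`ebre sym\'etrique \`a gauche}, Ann. Inst. Fourier (Grenoble) \textbf{29} (1979), 17--35.
\bibitem{Hildebrand} R. Hildebrand, \emph{Graph immersions with parallel cubic form}, arXiv:1302.1434.
\bibitem{Jo} K. Jo, \emph{Quasi-homogeneous domains and convex affine manifolds}, Topology Appl. \textbf{134} (2003), 123--146.
\bibitem{Mostow} G.~D. Mostow, \emph{Fully reducible subgroups of algebraic groups}, Amer. J. Math. \textbf{78} (1956), 200--221.
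\bibitem{Nomizu-Sasaki} K. Nomizu and T. Sasaki, \emph{Affine differential geometry}, Cambridge University Press, Cambridge, 1994.
\bibitem{Vinberg} E.~B. Vinberg, \emph{The theory of convex homogeneous cones}, Trans. Moscow Math. Soc. \textbf{12} (1963), 340--403.
\end{thebibliography}

\end{document}
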